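# A short proof of the $N^{-2/3}$ Tracy–Widom rate for GOE and GUE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnstone and Ma proved that the largest eigenvalue of the GUE, and of the GOE in even dimension, approaches its Tracy–Widom law at rate $N^{-2/3}$, with an error that decays exponentially in the right tail. We give a short elementary proof. The GUE distribution function and the square of the GOE distribution function are scalar Fredholm determinants built from a single Hermite function. One contour integral compares that function with the Airy function. The proof also covers the GOE in odd dimension and gives every exponential rate of decay.

## 1. Introduction

The eigenvalues of $\mathrm{GOE}_n$ ($\beta=1$) and $\mathrm{GUE}_n$ ($\beta=2$) have joint density proportional to
$$\prod_{i=1}^n e^{-\beta x_i^2/2}\prod_{i<j}|x_i-x_j|^\beta .$$
Let $F_1,F_2$ be the Tracy–Widom distribution functions [TW1, TW2]. For $N\ge1$ put
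$$P_1(t)=\mathbb P\{\lambda_{\max}(\mathrm{GOE}_{N+1})\le t\},\qquad P_2(t)=\mathbb P\{\lambda_{\max}(\mathrm{GUE}_{N})\le t\},$$
$$\mu=\sqrt{2N+1},\qquad \tau=2^{-1/2}N^{-1/6}.$$

**Theorem.** *For every $s_0\in\mathbb R$ and $\kappa>0$ there is $C=C(s_0,\kappa)$ such that, for all $N\ge1$ and $s\ge s_0$,*
$$\big|P_1(\sqrt{2N+1}+\tau s)-F_1(s)\big|\le CN^{-2/3}e^{-\kappa s},$$
$$\big|P_2(\sqrt{2N}+\tau s)-F_2(s)\big|\le CN^{-2/3}e^{-\kappa s}.$$

### Previous results

Johnstone and Ma [JM, Theorems 1 and 2] proved the GUE bound with $\kappa=1$, and the GOE bound with $\kappa=1/2$ and $N+1$ even. Their work followed that of El Karoui [EK] on complex Wishart matrices.

Finer expansions for the GUE are due to Choup [C], Bornemann [B1], and Liu, Mao and Zhang [LMZ]. For the GOE, Bornemann proves expansions of the level density [B2], but his expansions of the distribution function rest on hypotheses [B1, B3]. I know of no earlier proof of the GOE bound other than [JM], and of none in odd dimension.

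### What is new

The main contribution is a simpler proof. It replaces each of the three main parts of [JM].

1. For the GOE, [JM] uses $2\times2$ matrix kernels, weighted $L^2$ spaces, regularized determinants and trace-norm estimates. We use a scalar kernel, derived by linear algebra for both parities at once, and Hadamard's inequality.
2. In [JM] two Hermite functions with different turning points appear, and their $N^{-1/3}$ errors must be made to cancel. Our kernels contain only $\varphi_N$, whose turning point is $\mu$. The GOE kernel matches its limit term by term, and no $N^{-1/3}$ term arises in it.
3. [JM] estimates the Hermite functions and their derivatives by Liouville–Green theory, starting from Olver's error bounds. We need no derivatives, and we prove the one required estimate directly.

Several ideas have precedents. Tracy and Widom [TW2] reduced $P_1^2$, in even dimension, to a finite-rank perturbation of the GUE determinant. Identity (11) below is a variant of their integral formula for the GUE kernel. A rank-one relation between the GOE and GUE kernels appears in [AFNM]. Forrester and Rains [FR] studied the determinantal structure of two superimposed GOE spectra, whose maximum has distribution function $P_1^2$. Lemma 3 is a classical parabolic cylinder integral (cf. [AS, §19.5]), and Lemma 5 is standard (cf. [AGZ, §3.4]). We prove both.

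### Standard facts used

For a kernel $K$, let
$$D_s(K)=1+\sum_{m\ge1}\frac{(-1)^m}{m!}\int_{(s,\infty)^m}\det[K(x_i,x_j)]_{i,j=1}^m\,dx$$
be its Fredholm determinant on $(s,\infty)$. For a finite sum $K(x,y)=\sum_j u_j(x)v_j(y)$, with $u_j$ integrable and $v_j$ bounded,
$$D_s(K)=\det\Big[\delta_{jk}-\int_s^\infty v_ju_k\Big].\tag{1}$$

The Airy function is
$$\operatorname{Ai}(s)=\frac1{2\pi i}\int_{\operatorname{Re}z=\kappa}e^{z^3/3-sz}\,dz\qquad(\text{any }\kappa>0).\tag{2}$$
Vertical lines are oriented upwards. Since $|e^{z^3/3}|=e^{\kappa^3/3-\kappa y^2}$ at $z=\kappa+iy$, both $\operatorname{Ai}(s)$ and $\operatorname{Ai}'(s)$ are $O(e^{-\kappa s})$ on $\mathbb R$, for every $\kappa>0$. Put
$$A_2(x,y)=\int_0^\infty \operatorname{Ai}(x+z)\operatorname{Ai}(y+z)\,dz,$$
$$A_1(x,y)=A_2(x,y)+\operatorname{Ai}(x)\Big(1-\int_y^\infty \operatorname{Ai}(z)\,dz\Big).$$
The Tracy–Widom distribution functions are strictly positive and satisfy
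$$F_2(s)=D_s(A_2),\qquad F_1(s)^2=D_s(A_1).\tag{3}$$
See [TW1, TW2] and, for the second formula, [FS, §1], where it is credited to Forrester. These formulas serve only to identify the limits.

The Hermite functions are
$$\varphi_k(x)=\frac{e^{-x^2/2}H_k(x)}{(\sqrt\pi\,2^kk!)^{1/2}},\qquad H_k(x)=k!\sum_{0\le j\le k/2}\frac{(-1)^j(2x)^{k-2j}}{j!\,(k-2j)!}.$$
They are orthonormal on $\mathbb R$. With $b_k=\sqrt{k/2}$ and $\varphi_{-1}=0$, they satisfy
$$\varphi_k'=b_k\varphi_{k-1}-b_{k+1}\varphi_{k+1},\qquad 2b_k\varphi_{k-1}=\varphi_k'+x\varphi_k.\tag{4}$$

We also use textbook properties of the Gamma function and the integration formulas of Andréief and de Bruijn. Each is stated where it is needed.

## 2. Exact formulas

Let
$$a_k=\frac{\Gamma(k/2+1)}{\Gamma((k+1)/2)}.$$
Then $a_ka_{k+1}=b_{k+1}^2$, and $a_k$ increases with $k$ because $\Gamma$ is log-convex. Hence $N/2\le a_N^2\le (N+1)/2$, and so
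$$\alpha:=2a_N/\mu=1+O(1/N).\tag{5}$$

**Lemma 1.** *The function $E_k(y)=\int_{-\infty}^y(a_k\varphi_k+b_k\varphi_{k-1})$ satisfies*
$$E_k(\infty)=\sqrt{2a_k},\qquad \int_{\mathbb R}E_k\varphi_j=0\quad(j<k),\qquad \int_{\mathbb R}E_k\varphi_k=1.$$

*Proof.* For each $k$, the first two assertions imply the third, because they give
$$a_k\int_{\mathbb R} E_k\varphi_k=\int_{\mathbb R} E_kE_k'=\tfrac12E_k(\infty)^2=a_k.$$
They hold for $k=0$, since $a_0=\pi^{-1/2}$ and $\int_{\mathbb R}\varphi_0=\sqrt2\,\pi^{1/4}$. By (4), $(E_k-\varphi_k)'=a_k\varphi_k+b_{k+1}\varphi_{k+1}$. As $b_{k+1}=\sqrt{a_ka_{k+1}}$, this gives
$$E_{k+1}=\sqrt{a_{k+1}/a_k}\;(E_k-\varphi_k).$$
So the three assertions for $k$ imply the first two for $k+1$. ∎

**Proposition 2.** *For every $N\ge1$ we have $P_2(t)=D_t(K_2)$ and $P_1(t)^2=D_t(K_1)$, where*
$$T(x,y)=\int_0^\infty\Big(\frac{x+y}2+z\Big)\varphi_N(x+z)\varphi_N(y+z)\,dz,\tag{6}$$
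$$K_2(x,y)=T(x,y)-\tfrac12\varphi_N(x)\varphi_N(y),\tag{7}$$
$$K_1(x,y)=T(x,y)+\varphi_N(x)\Big(\sqrt{2a_N}-\int_y^\infty\Big(a_N+\frac z2\Big)\varphi_N(z)\,dz\Big).\tag{8}$$

*Proof.* The determinant $\det[\varphi_j(x_k)]_{0\le j,k<n}$ is a nonzero constant times $\prod_k e^{-x_k^2/2}\prod_{j<k}(x_k-x_j)$. We write $\propto$ for equality up to a factor independent of $t$, and put
$$S(x,y)=\sum_{k<N}\varphi_k(x)\varphi_k(y).$$

*Step 1: GUE.* Andréief's formula $\int_{I^n}(\det[u_j(x_k)])^2dx=n!\det[\int_Iu_ju_k]$ gives
$$P_2(t)\propto\det\Big[\int_{-\infty}^t\varphi_j\varphi_k\Big]_{0\le j,k<N}.$$
Both sides tend to $1$ as $t\to\infty$, so they are equal. By (1), $P_2(t)=D_t(S)$.

*Step 2: GOE.* For $0\le j,k\le N$, let $G_j(x)=\int_{-\infty}^x\varphi_j$ and
$$v_j=G_j(t),\qquad B_{jk}=\int_{-\infty}^t(G_j\varphi_k-G_k\varphi_j),\qquad \widetilde B=\begin{pmatrix}B&v\\-v^{\mathsf T}&0\end{pmatrix}.$$
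De Bruijn's formula [dB] states that the integral
$$\int_{x_0<\dots<x_N<t}\det[\varphi_j(x_k)]\,dx$$
is the Pfaffian of whichever of the skew-symmetric matrices $B,\widetilde B$ has even order. This integral is proportional to $P_1(t)$. The other matrix has odd order, so its determinant is zero. For either parity, therefore,
$$P_1(t)^2\propto\det B+\det\widetilde B=\det\begin{pmatrix}B&v\\-v^{\mathsf T}&1\end{pmatrix}=\det(B+vv^{\mathsf T}).$$
Since $v_jv_k=\int_{-\infty}^t(G_j\varphi_k+G_k\varphi_j)$, we obtain
$$P_1(t)^2\propto\det\Big[\int_{-\infty}^tG_j\varphi_k\Big]_{0\le j,k\le N}.\tag{9}$$

The $G_j$ form a basis of the space
$$W=\{u:\ u(-\infty)=0,\ u'\in\operatorname{span}(\varphi_0,\dots,\varphi_N)\}.$$
Using another basis of $W$ in (9) changes only the constant factor. The functions
$$(\psi_0,\dots,\psi_N)=(\varphi_0,\dots,\varphi_{N-1},E_N)$$
lie in $W$, by (4) and the definition of $E_N$. By Lemma 1 they satisfy $\int_{\mathbb R}\psi_j\varphi_k=\delta_{jk}$ for $0\le j,k\le N$, so they form a basis. With this basis the determinant in (9) becomes $\det[\delta_{jk}-\int_t^\infty\psi_j\varphi_k]$. It tends to $1$ as $t\to\infty$, so it equals $P_1(t)^2$. By (1),
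$$P_1(t)^2=D_t\big(S(x,y)+\varphi_N(x)E_N(y)\big).\tag{10}$$

*Step 3: elimination of every Hermite function but $\varphi_N$.* Let $\partial=\partial_x+\partial_y$. By the first identity in (4), the sum $\partial S$ telescopes. Applying the second identity to the result gives
$$\partial S=-b_N\big(\varphi_N(x)\varphi_{N-1}(y)+\varphi_{N-1}(x)\varphi_N(y)\big)=-\tfrac12(\partial+x+y)\big(\varphi_N(x)\varphi_N(y)\big).$$
Integrating along the ray $(x+z,y+z)$, $z\ge0$, we get
$$S(x,y)=T(x,y)-\tfrac12\varphi_N(x)\varphi_N(y).\tag{11}$$
Thus $S=K_2$, and the kernel in (10) is $T(x,y)+\varphi_N(x)\,(E_N-\tfrac12\varphi_N)(y)$. The function $E_N-\frac12\varphi_N$ has derivative $(a_N+y/2)\varphi_N(y)$ by (4), and limit $\sqrt{2a_N}$ at $+\infty$ by Lemma 1. So this kernel is $K_1$. ∎

## 3. The Hermite function at its turning point

Put $\nu=N+\frac12=\mu^2/2$. All complex powers and logarithms are principal.

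**Lemma 3.** *For $x>0$ and $0<c<1$,*
$$\varphi_N(x)=\frac{\sqrt{2a_N}}{2\pi i}\int_{\operatorname{Re}u=c}e^{\nu\operatorname{artanh}u-x^2u/2}\,(1-u^2)^{-3/4}\,du.$$

*Proof.* Let $I$ be the integral divided by $2\pi i$, and let $r=x^2/2$. Substituting $u=1-v$ gives
$$I=\frac{e^{-r}}{2\pi i}\int_{\operatorname{Re}v=1-c}e^{rv}(2-v)^{(N-1)/2}v^{-N/2-1}\,dv .$$
For odd $N$, expand the polynomial $(2-v)^{(N-1)/2}$ and use Laplace's formula $\frac1{2\pi i}\int e^{rv}v^{-p}dv=r^{p-1}/\Gamma(p)$, valid on this line for $p>1$. For even $N$, close the contour to the left, where the integrand is $O(|v|^{-3/2})$ at infinity, and take the residue at $0$. Both cases give
$$I=e^{-r}\sum_{0\le j\le N/2}(-1)^j\binom{(N-1)/2}{j}\frac{2^{(N-1)/2-j}\,r^{N/2-j}}{\Gamma(N/2-j+1)}.$$
Now apply the duplication formula $\Gamma(\frac{m+1}2)\Gamma(\frac m2+1)=\sqrt\pi\,2^{-m}m!$, first with $m=N-2j$ and then with $m=N$:
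$$I=\frac{\Gamma(\frac{N+1}2)}{\sqrt{2\pi}\,N!}\,e^{-x^2/2}H_N(x)=\frac{\varphi_N(x)}{\sqrt{2a_N}}.\qquad∎$$

In Lemma 3 the exponent is odd in $u$ and the other factor is even. On the relevant scale $u\asymp N^{-1/3}$, corrections therefore come in powers of $N^{-2/3}$. This is the source of the rate.

From now on, constants depend only on $s_0$ and $\kappa$.

**Lemma 4.** *Let $f(s)=\tau\sqrt\mu\,\varphi_N(\mu+\tau s)$. For every $s_0\in\mathbb R$ and $\kappa>0$,*
$$f(s)=\operatorname{Ai}(s)+O(N^{-2/3}e^{-\kappa s})\qquad(N\ge1,\ s\ge s_0).$$

*Proof.* Let $\varepsilon=\nu^{-1/3}$. For each fixed $N$, both $f$ and $\operatorname{Ai}$ decay faster than any exponential. So we may assume $N$ is large enough that $\varepsilon\kappa\le\frac12$ and $\mu+\tau s_0>0$.

In Lemma 3 take $x=\mu+\tau s$, $c=\varepsilon\kappa$ and $u=\varepsilon z$. This gives
$$f(s)=\rho\sqrt\alpha\,J(\sigma),\qquad J(\sigma)=\frac1{2\pi i}\int_{\operatorname{Re}z=\kappa}e^{g(z)}q(z)^{-3/4}e^{-\sigma z}\,dz,\tag{12}$$
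where
$$\rho=\varepsilon\mu\tau=(\nu/N)^{1/6},\qquad \sigma=\varepsilon(x^2/2-\nu)=\rho s+\tfrac12\varepsilon\tau^2s^2,$$
$$q(z)=1-\varepsilon^2z^2,\qquad g(z)=\nu\big(\operatorname{artanh}(\varepsilon z)-\varepsilon z\big)=\int_0^z\frac{w^2}{q(w)}\,dw.$$
We claim that, with $z=\kappa+iy$,
$$\int_{\mathbb R}\big|e^{g(z)}q(z)^{-3/4}-e^{z^3/3}\big|\,dy=O(\varepsilon^2).\tag{13}$$

In the strip $0\le\operatorname{Re}w\le\kappa$ we have
$$\operatorname{Re}q(w)\ge\tfrac34+\varepsilon^2(\operatorname{Im}w)^2.\tag{14}$$
In particular $g(\kappa)\le\kappa^3$. Moreover,
$$\frac{d}{dy}\operatorname{Re}g(z)=-\operatorname{Im}\frac{z^2}{q(z)}=-\frac{2\kappa y}{|q(z)|^2},$$
and $|q(z)|\le3$ when $|y|\le1/\varepsilon$. Hence, for all real $y$,
$$\operatorname{Re}g(z)\le\kappa^3-\tfrac\kappa9\min(y^2,\varepsilon^{-2}).\tag{15}$$

On $|y|>1/\varepsilon$, the first term in (13) is $O(e^{-\kappa/(9\varepsilon^2)}|\varepsilon y|^{-3/2})$ by (14) and (15). The second is $O(e^{-\kappa y^2})$. Both have integral $O(\varepsilon^2)$ over this range.

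On $|y|\le1/\varepsilon$, (14) gives
$$g(z)-\frac{z^3}3=\varepsilon^2\int_0^z\frac{w^4}{q(w)}\,dw=O(\varepsilon^2|z|^5),\qquad q(z)^{-3/4}-1=O(\varepsilon^2|z|^2).$$
By (15) and the inequality $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$, the integrand in (13) is $O(\varepsilon^2(1+|y|^5)e^{-\kappa y^2/9})$ on this range. This proves (13).

Comparing (12) with (2), we conclude that
$$J(\sigma)=\operatorname{Ai}(\sigma)+O(N^{-2/3}e^{-\kappa\sigma}).$$
Since $1\le\rho\le1+1/N$, for $s\ge s_0$ we have
$$\sigma\ge s-|s_0|,\qquad \sigma-s=O\big(N^{-2/3}(1+s^2)\big).$$
The mean value theorem and the bound $\operatorname{Ai}'(t)=O(e^{-(\kappa+1)t})$ now give $J(\sigma)=\operatorname{Ai}(s)+O(N^{-2/3}e^{-\kappa s})$. Finally, $\rho\sqrt\alpha=1+O(1/N)$ by (5). ∎

## 4. Proof of the theorem

**Lemma 5.** *Suppose that, for $x,y\ge s_0$,*
$$|K(x,y)|,\ |L(x,y)|\le Me^{-\kappa x},\qquad |K(x,y)-L(x,y)|\le\eta e^{-\kappa x}.$$
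*Then $|D_s(K)-D_s(L)|\le C(M,s_0,\kappa)\,\eta\,e^{-\kappa s}$ for $s\ge s_0$.*

*Proof.* Change the $m\times m$ matrix $[K(x_i,x_j)]$ into $[L(x_i,x_j)]$ one row at a time. By Hadamard's inequality, each of the $m$ steps changes the determinant by at most $\eta M^{m-1}m^{m/2}\prod_ie^{-\kappa x_i}$. Integrating and summing gives
$$|D_s(K)-D_s(L)|\le\eta\,\frac{e^{-\kappa s}}\kappa\sum_{m\ge1}\frac{m^{1+m/2}}{m!}\Big(\frac{Me^{-\kappa s_0}}\kappa\Big)^{m-1}.$$
The series converges. ∎

No decay in $y$ is required, so the constant terms in the brackets of $K_1$ and $A_1$ cause no difficulty.

Write $K\approx L$ if, for every $s_0$ and $\kappa>0$,
$$K(x,y)-L(x,y)=O(N^{-2/3}e^{-\kappa x})\qquad(x,y\ge s_0).$$
The kernels $A_1$ and $A_2$ are $O(e^{-\kappa x})$ on this range.

Rescale by setting $\widehat K(x,y)=\tau K(\mu+\tau x,\mu+\tau y)$, so that $D_{\mu+\tau s}(K)=D_s(\widehat K)$. With $h=\tau/\mu=O(N^{-2/3})$, formulas (6)–(8) become
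$$\widehat T(x,y)=\int_0^\infty\Big(1+h\Big(\frac{x+y}2+z\Big)\Big)f(x+z)f(y+z)\,dz,$$
$$\widehat K_2(x,y)=\widehat T(x,y)-\frac{f(x)f(y)}{2\mu\tau},$$
$$\widehat K_1(x,y)=\widehat T(x,y)+f(x)\Big(\sqrt\alpha-\int_y^\infty\frac{1+\alpha+hz}{2}\,f(z)\,dz\Big).$$
By Lemma 4 and (5), replacing $(f,\alpha,h)$ with $(\operatorname{Ai},1,0)$ changes each kernel by $O(N^{-2/3}e^{-\kappa x})$. The linear factors multiplying $h$ are absorbed by using Lemma 4 with $\kappa+1$. Thus
$$\widehat K_1\approx A_1,\qquad \widehat K_2(x,y)\approx A_2(x,y)-\frac{\operatorname{Ai}(x)\operatorname{Ai}(y)}{2\mu\tau}.\tag{16}$$

**GOE.** By Proposition 2, (3), (16) and Lemma 5,
$$P_1(\mu+\tau s)^2-F_1(s)^2=D_s(\widehat K_1)-D_s(A_1)=O(N^{-2/3}e^{-\kappa s}).$$
Dividing by $P_1(\mu+\tau s)+F_1(s)\ge F_1(s_0)>0$ gives the first bound.

**GUE.** Define $\delta$ by $\sqrt{2N}=\mu-\tau\delta$. Then
$$0<\delta=\frac1{\tau(\mu+\sqrt{2N})}\le\tfrac12N^{-1/3},\qquad \frac1{2\mu\tau}=\delta\,\big(1+O(1/N)\big).$$
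Since $\delta^2=O(N^{-2/3})$, the bounds on $\operatorname{Ai}$ and $\operatorname{Ai}'$, together with (16), give
$$\begin{aligned}L(x,y):=A_2(x+\delta,y+\delta)&=A_2(x,y)-\int_0^\delta\operatorname{Ai}(x+z)\operatorname{Ai}(y+z)\,dz\\&\approx A_2(x,y)-\delta\operatorname{Ai}(x)\operatorname{Ai}(y)\approx\widehat K_2(x,y).\end{aligned}$$
By translation, $D_{s-\delta}(L)=D_s(A_2)=F_2(s)$. Proposition 2 and Lemma 5, with $s_0-1$ in place of $s_0$, now yield
$$P_2(\sqrt{2N}+\tau s)=D_{s-\delta}(\widehat K_2)=F_2(s)+O(N^{-2/3}e^{-\kappa s}).$$
This is the second bound. ∎
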